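\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[Factoring divisorial contractions]{Factoring threefold divisorial contractions to points by a congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a terminal threefold divisorial contraction to a point of index $>1$ with non-minimal discrepancy. J.~A.~Chen proved that $-K$ stays relatively nef after an extraction of minimal discrepancy over a point of highest index. We deduce this from a single congruence, and read the output of the 2-ray game from one intersection number. The argument also reveals exceptions to the stated output and to the resulting factorization, and determines them exactly.
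\end{abstract}

\maketitle

\section{Introduction}

The three-dimensional minimal model program is built from divisorial contractions, flips and flops. Divisorial contractions to points of index $n>1$ were classified by Kawamata, Hayakawa and Kawakita (cf. \cite{Ka96,Ha99,Ha00,Ha05,Kk05,Kk12}), and all of them are weighted blowups. Those with the minimal discrepancy $1/n$ serve as building blocks. They resolve a terminal point up to Gorenstein singularities \cite{Ha00}, and they start the factorization of flips and of contractions to curves \cite{CH}. J.~A.~Chen \cite{Ch} used them to factor the other contractions to points of index $n>1$. This note gives a shorter route to his results.

Throughout, $f\colon Y\to X$ is a divisorial contraction of a divisor $E$ to a point $P$ of index $n>1$, with discrepancy $\frac an>\frac1n$.

\begin{thm}\label{nef}
Let $Q\in E$ be a point where the index $p$ of $Y$ is highest, and let $g\colon Z\to Y$ be any divisorial contraction to $Q$ with discrepancy $\frac1p$. Then $-K_Z$ is nef over $X$.
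\end{thm}

Let $F$ be the exceptional divisor of $g$. The 2-ray game on $Z/X$ produces
$$Z\dashrightarrow Z^\sharp\xrightarrow{\ g^\sharp\ }Y^\sharp\xrightarrow{\ f^\sharp\ }X,$$
where the first map is a possibly empty sequence of flips and flops, and $g^\sharp$ is a divisorial contraction of $E_{Z^\sharp}$. If $P$ is of type $cA/n$, then $f$ is the blowup of $xy+h(z^n,u)=0$ with weights $\frac1n(r_1,r_2,a,n)$, and we take $r_1\ge r_2$.

\begin{thm}\label{game}
The map $f^\sharp$ is a divisorial contraction to $P$ with discrepancy $\frac{a'}n<\frac an$. Put $a''=a-a'$ and $g^{\sharp*}F_{Y^\sharp}=F_{Z^\sharp}+\lambda E_{Z^\sharp}$, so that $g^\sharp$ has discrepancy $(a-\lambda a')/n$. Let $Q'$ be the center of $g^\sharp$.
\begin{enumerate}
\item Outside the cases below, $Q'$ is a point of index $n$ and $g^\sharp$ has discrepancy $\frac{a''}n$.
\item If $P$ is of type $cE/2$, then $Q'$ is a point of index $3$ and $g^\sharp$ has discrepancy $\frac13$.
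\item If $P$ is of type $cA/n$ and $a''r_2<n$, then $Q'$ is a point of index $p'=(a'r_2+n)/a>1$ and $g^\sharp$ has discrepancy $\frac1{p'}$.
\item If $P$ is of type $cA/n$ and $a''r_2=n$, then $Q'$ is a curve.
\item Suppose that $P$ is of type $cD/2$, $a=2$, and $Q$ is a $cA/4$ point admitting two choices of $g$. For one choice, $Q'$ is a point of index $3$ and $g^\sharp$ has discrepancy $\frac23$. The other choice behaves as in $(1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{factor}
The map $f$ factors over $X$ into maps of the following kinds:
\begin{enumerate}
\item divisorial extractions and contractions of minimal discrepancy over points of index $>1$;
\item flips and flops;
\item divisorial contractions to curves.
\end{enumerate}
The third kind can be avoided if and only if
$$f_*\cO_Y(-K_Y)=\cO_X(-K_X).\eqno{(*)}$$
This condition holds whenever $P$ is not of type $cA/n$.
\end{cor}

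Theorem \ref{nef} is \cite[Theorem 1.1]{Ch}; we refer to the arXiv version throughout. Theorem 1.2 of \cite{Ch} omits our cases (3)--(5), and its Corollary 1.3 omits the contractions to curves. In that form both statements are false, as Section 4 shows. The versions above say exactly when their conclusions hold over $X$.

We explain the idea. For each entry of the classification, the proof in \cite{Ch} finds the weights of $g$, an irreducible curve on $E$ and the sign of an intersection number, and then builds a reversed tower of toric blowups. Our proof of Theorem \ref{nef} needs none of these. If a coordinate has weight $k/n$, then $a$ times its divisor lies in $|-kK_Y|$. If $k\le p$ and the divisor passes through $Q$, a congruence modulo $p$ forces it to lift to $|-kK_Z|$. Such coordinates have no common curve on $E$, so $-K_Z$ is nef.

For Theorem \ref{game}, the same congruence bounds from below the orders along $F$ of $E$ and of two further divisors. These bounds already exhaust the intersection number of the three divisors. They are therefore exact, and they determine the game without any construction of $Y^\sharp$.

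The classification of $f$ is an input here, as it is in \cite{Ch}, but no result of \cite{Ch} is used. The setup of the game comes from \cite{CH,Ch}. Lifting coordinates to a Kawamata blowup to obtain a nef divisor is a familiar device for Fano threefolds (cf. \cite{CPR} and \cite[Lemma 6.6]{Ok}). The closest later work is the nefness criterion of H.-K.~Chen \cite[Section 3]{HKC}. It involves the same inequality between the weights of $f$ and $g$, but it proceeds by computing degrees on the components of an anticanonical section of $E$, with $g$ given as a weighted blowup.

Section 2 contains the general arguments, and Section 3 applies them. We work over $\bC$ with $\bQ$-factorial terminal threefolds, and use the standard results of \cite{KM98}. Computations take place over an analytic neighborhood of $P$. A subscript naming a model denotes the proper transform on it.

\section{Preliminaries}

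\subsection{Weighted blowups}
A \emph{semi-invariant} is a nonzero $\mu_n$-eigenfunction $\varphi$ on the index one cover of $P\in X$ which vanishes over $P$. Put $w(\varphi)=\ord_E\varphi$, and let $D_\varphi\subset Y$ be the proper transform of $(\varphi=0)$. We compute divisor classes in
$$\Lambda=(\bZ K_Y\oplus\bZ E)/(nK_Y-aE).$$
If $(\varphi=0)\sim-iK_X$, then $D_\varphi=-iK_Y-jE$ in $\Lambda$, where $ia+jn=nw(\varphi)$. Hence $\Lambda/\bZ D_\varphi$ has order $nw(\varphi)$, and
\begin{equation}\label{class}
aD_\varphi\sim-nw(\varphi)K_Y.
\end{equation}
This holds for every divisorial contraction to $P$.

In the classification, $X\subset\bC^d/\mu_n$ is the quotient of a complete intersection, and $f$ is the blowup with weights $w(x_i)$. The lowest weight parts of the equations cut out $E$ as a reduced complete intersection. Its coordinate ring $R$ is the graded ring of $\ord_E$, and
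$$E^3=\frac{\text{product of the weights of the equations}}{n\prod w(x_i)}.$$
To obtain the chart of a coordinate $x$, put $x=t^{w(x)}$ and $x_i=\bar x_it^{w(x_i)}$, divide the equations by the appropriate powers of $t$, and take the quotient by the group dual to $\Lambda/\bZ D_x$. This group acts freely in codimension one. The divisors $E$ and $D_\varphi$ are given by $t$ and $\bar\varphi=\varphi/t^{w(\varphi)}$. We call the origin the \emph{$x$-vertex}.

It follows that a class in $\Lambda$ is Cartier at a point of $E$ exactly when it is an integral combination of the classes of the coordinates not vanishing there. On a terminal threefold, every $\bQ$-Cartier Weil divisor is locally a multiple of the canonical class \cite[Corollary 5.2]{Ka88}. This gives two facts.
\begin{enumerate}
\item[(W1)] At a point of $E$ with $x\ne0$, the index of $Y$ divides $nw(x)$. It equals $nw(x)$ at the $x$-vertex.
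\item[(W2)] At each point of $E$, the classes of the nonvanishing coordinates generate $\Lambda/\bZ K_Y\cong\bZ/a$.
\end{enumerate}

\subsection{A criterion for nefness}
Let $D$ be an effective divisor through $Q$ such that $D+kK_Y$ is Cartier at $Q$, for some integer $k\le p$. Then $\ord_FD-k/p$ is an integer greater than $-1$, so
\begin{equation}\label{cong}
\ord_FD\ge k/p.
\end{equation}
Put $m=\ord_FE$ and $q(\varphi)=\ord_FD_\varphi$, and call $s(\varphi)=q(\varphi)/w(\varphi)$ the \emph{slope} of $\varphi$. With $L_s=-g^*E-sF$ and $s_0=\frac n{ap}$, we have over $X$
$$D_{\varphi,Z}\equiv w(\varphi)L_{s(\varphi)},\qquad -K_Z\equiv\tfrac anL_{s_0}.$$
Say that $\varphi_1,\dots,\varphi_k$ \emph{isolate} $Q$ if $E\cap\bigcap D_{\varphi_i}$ is finite and contains $Q$.

\begin{prop}\label{crit}
Suppose that $\varphi_1,\dots,\varphi_k$ isolate $Q$.
\begin{enumerate}
\item $L_s$ is nef over $X$ for $0\le s\le\min s(\varphi_i)$.
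\item If $nw(\varphi_i)\le p$ for all $i$, then $-K_Z$ is nef over $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be a curve over $P$. If $C\subset F$, then $L_s\cdot C=-sF\cdot C\ge0$. Otherwise $C\not\subset D_{\varphi_i,Z}$ for some $i$, and
$$L_s\cdot C=\frac{D_{\varphi_i,Z}\cdot C}{w(\varphi_i)}+(s(\varphi_i)-s)F\cdot C\ge0.$$
For (2), apply \eqref{cong} to the divisor in \eqref{class}. This gives $aq(\varphi_i)\ge nw(\varphi_i)/p$, that is, $s(\varphi_i)\ge s_0$.
\end{proof}

The rest of this section is not needed for Theorem \ref{nef}.

\subsection{2-ray game}
Suppose that $\varphi_1,\varphi_2$ isolate $Q$ and have slopes $s_1\ge s_2$. Then $L_{s_2}$ is nef. Since $D_{\varphi,Z}\cdot E_Z$ is an effective cycle, every semi-invariant $\varphi$ satisfies
\begin{equation}\label{ineq}
0\le L_{s_2}\cdot L_{s(\varphi)}\cdot E_Z=E^3-s_2\,s(\varphi)\,mF^3.
\end{equation}
In particular,
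\begin{equation}\label{tight}
q(\varphi_1)\,q(\varphi_2)\,m\,F^3\le w(\varphi_1)\,w(\varphi_2)\,E^3.
\end{equation}
Call the pair \emph{tight} if equality holds. In that case $s_1$ is the largest slope of any semi-invariant, by \eqref{ineq}. If positive lower bounds for $q(\varphi_1)$, $q(\varphi_2)$ and $m$ already give equality in \eqref{tight}, then they are the exact values and the pair is tight.

\begin{prop}\label{tworay}
Suppose that $-K_Z$ is nef over $X$, and that $\varphi_1,\varphi_2$ is a tight pair with $s_1\ge s_2$ and $s_1>s_0$. Then the 2-ray game gives $Z\dashrightarrow Z^\sharp\to Y^\sharp\to X$ as in the introduction, and $\lambda=1/(m+s_1)$. If $s_1=s_2$, then $Q'$ is a curve. If $s_1>s_2$, then $Q'$ is a point whose index divides $n\ord_F\varphi_1=nw(\varphi_1)/\lambda$.
\end{prop}

\begin{proof}
We have $L_{s_0}^2\cdot E_Z>L_{s_0}\cdot L_{s_1}\cdot E_Z\ge0$. So $-K_Z$ is big on $E_Z$, and it is ample on $F$. If the second extremal ray of $Z/X$ is $K$-trivial, its contraction is therefore small, and we flop it. Otherwise that ray is $K$-negative and we start with it. We then run the minimal model program over $X$, which ends at $X$.

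By the negativity lemma, the nef cone of each model of relative Picard number two is spanned by an interval of the classes $L_s$. These intervals follow one another as $s$ increases. Each contracted ray is thus zero on some $L_s$ and positive on $L_{s-\varepsilon}=L_s+\varepsilon F$, hence positive on $F$. So $E$ is the first divisor contracted, and then $f^\sharp$ contracts $F$ to $P$.

Let $D^\sharp_\varphi$ be the proper transform of $D_\varphi$ on $Y^\sharp$. Then
$$\nu(\varphi):=\ord_ED^\sharp_\varphi=w(\varphi)-\lambda\ord_F\varphi=w(\varphi)\bigl(1-\lambda(m+s(\varphi))\bigr).$$
This is nonnegative, and it vanishes for some $\varphi$ because $-F_{Y^\sharp}$ is $f^\sharp$-ample. Hence $\lambda=1/(m+s_1)$, and $Q'\not\subset D_\varphi^\sharp$ if and only if $s(\varphi)=s_1$.

If $s_1=s_2$, an invariant ratio $\varphi_1^i/\varphi_2^j$ of weight zero, with $i,j>0$, is a unit at a general point of $Q'$. It is not constant on $E$, so $Q'$ is a curve. Conversely, let $Q'$ be a curve. A general pencil in a very ample multiple of $-F_{Y^\sharp}$ gives a pencil of slope $s_1$ which has a moving part on $E_Z$. A general moving component $C$ satisfies $L_0\cdot C>0$ and $L_{s_1}\cdot C\ge0$. Also $L_{s_2}\cdot C=0$, since $L_{s_2}$ is nef and $L_{s_2}\cdot L_{s_1}\cdot E_Z=0$. As $L_s\cdot C$ is affine in $s$, we get $s_1=s_2$.

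Finally, if $Q'$ is a point, then $D_{\varphi_1}^\sharp$ misses it. The bound on the index follows from \eqref{class} for $f^\sharp$.
\end{proof}

\subsection{Weighted blowups and 2-ray game}
Suppose that $Q$ is a quotient singularity, with orbifold coordinates whose divisors are locally $-K_Y$, $-cK_Y$ and $-(p-c)K_Y$, where $0<c<p$. The third class is determined by the first two, since the three add up to $-K_Y$. By \cite{Ka96}, $g$ is the blowup with weights $\frac1p(1,c,p-c)$, so
\begin{equation}\label{F3}
F^3=\frac{p^2}{c(p-c)}.
\end{equation}
The next lemma reduces lower bounds for $\nu$ to the case of monomials.

\begin{lem}\label{mono}
Suppose that $Q$ is the $x$-vertex and a quotient singularity, that two coordinates $u,y$ form a tight pair, and that the equations of $E$ modulo $(u,y)$ do not involve $x$. Then for each semi-invariant $\varphi$ there is a monomial $M$ of the same character and weight with $q(M)\ge q(\varphi)$. In particular $\nu(M)\le\nu(\varphi)$.
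\end{lem}

\begin{proof}
The divisor $D_{y,Z}$ has total degree zero on $D_{u,Z}\cdot E_Z$. It is positive on any component in $F$ and contains no other component. Hence $D_{y,Z}\cap D_{u,Z}\cap E_Z=\emptyset$.

Let $\cO$ be the local ring of the smooth cover at $Q$, filtered by $\ord_F$. By the above, the initial forms of $t,\bar u,\bar y$ are a system of parameters of the polynomial ring $\gr\cO$. So $\gr\cO$ is free over the subring they generate, with a basis given by monomials $\epsilon_l$ in the remaining coordinates. The $\epsilon_l$ span $\cO/(t,\bar u,\bar y)$. By hypothesis $R/(u,y)$ is the polynomial ring in $x$ over this ring. Hence the monomials $x^iy^ju^k\epsilon_l$ span $R$.

Expanding the class of $\varphi$ in $R$ gives $\bar\varphi=\sum c_M\bar M+t\theta$, where $c_M\neq0$ and the $M$ are such monomials with the character and weight of $\varphi$. The initial forms of the $\bar M$ are linearly independent modulo that of $t$. Therefore $q(\varphi)\le\min q(M)$.
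\end{proof}

\section{Case studies}

\subsection{The classification and nefness}
We quote the following from \cite[Theorems 1.2, 1.3]{Kk05}, \cite[Theorems 1.1, 1.2]{Ha05} and \cite[Theorem 2]{Kk12}. Hayakawa's normal forms are merged into (IV) and (V), after a linear change of coordinates where necessary.

\begin{thm}[Hayakawa, Kawakita]\label{list}
The germ of $f$ is one of the following weighted blowups. In {\rm(I)}, $P$ is of type $cA/n$ and the action is $\frac1n(1,-1,b,0)$ on $(x,y,z,u)$. In {\rm(II)--(V)} it is of type $cD/2$, and in {\rm(VI)} of type $cE/2$. In {\rm(II)--(VI)} the invariant coordinates are $u$ and, in {\rm(V)} and {\rm(VI)}, $x$.
\begin{enumerate}
\item[(I)] The equation is $xy+h(z^n,u)$, of weight $(r_1+r_2)/n$, and $w(x,y,z,u)=\frac1n(r_1,r_2,a,n)$. Here $r_1\ge r_2$, $an\mid r_1+r_2$, $b$ is prime to $n$, and $(a-br_1)/n$ is an integer prime to $r_1$.
\item[(II)] The equation is
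$$x^2+y^2u+xzh_1(z^2,u)+cyz^{2i-1}+h_2(z^2,u),$$
of weight $r+1$, and $w(x,y,z,u)=\frac12(r+2,r,a,2)$. Here $a,r$ are odd and $a\mid r+1$.
\item[(III)] The equations are
$$v^2+xy+h_1(z^2,u),\qquad yu+z^{(r+2)/a}+zuh_2(z^2,u)+x,$$
of weights $r+2$ and $\frac{r+2}2$, and $w(x,y,z,u,v)=\frac12(r+4,r,a,2,r+2)$. Here $(r+2)/a\ge3$ is odd.
\item[(IV)] The equation is $y^2+h(x,z,u)$, of weight $2l$, and $w(x,y,z,u)=(l,l,1,1)$. Here $a=2$, $l$ is even, and $h$ has multiplicity three and contains $x^2u$ or $xzu$.
\item[(V)] The equations are
$$y_1^2+xu+h_1(y_2,z,u),\qquad y_2^2+h_2(y_1,z,u)+x,$$
of weights $r+1$ and $r-1$, and $w(x,y_1,y_2,z,u)=(r,\frac{r+1}2,\frac{r-1}2,\frac a2,1)$. Here $a\in\{2,4\}$, $r>1$ and $r\equiv\pm1\pmod{2a}$.
\item[(VI)] The equation is $v^2+x^3+y^4+z^8+\cdots$, of weight $8$, and $w(x,y,z,v)=(3,2,1,4)$. Here $a=2$.
\end{enumerate}
\end{thm}

In (V), write $y$ for the $y_i$ whose weight is divisible by $a$, and $v$ for the other, whose weight is odd. In (VI), ignore any mention of $u$. In every case $D_z=-K_Y$ and $D_u=-E$ in $\Lambda$. Also $w(x)>1$: in (I) the only alternative is $a=2$ and $r_1=r_2=n$, which the last two conditions exclude.

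\begin{proof}[Proof of Theorem \ref{nef}]
The weights of $y,z,u$ are at most $w(x)$. Their only common zero on $E$ is the $x$-vertex, since $v^2$ occurs in an equation whenever $v$ is present. By (W1) this vertex has the highest index $p=nw(x)$. Another point of that index would have $z=u=0$ and $w(y)=w(x)$. This happens only for the $y$-vertex in (I) with $r_1=r_2$, where we may interchange $x$ and $y$. So $Q$ is the $x$-vertex, and Proposition \ref{crit}(2) applies to $y,z,u$.
\end{proof}

We prepare for Theorem \ref{game}. Write $E\sim eK_Y$ at $Q$ with $0\le e<p$. Then $E-eK_Y=\delta D_x$ in $\Lambda$ for an integer $\delta$, and comparing numerical classes gives
\begin{equation}\label{delta}
ae=n+\delta p.
\end{equation}
For $cA/n$ points this relation appears in \cite[3.5]{Ch}. Since $E$ generates $\Lambda/\bZ K_Y\ne0$, we have $\delta\ne0$. As $p>n$, it follows that $\delta\ge1$ and $e\ge1$. Now \eqref{cong} gives
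\begin{equation}\label{bounds}
m\ge\frac{p-e}p,\qquad q(u)=s(u)\ge\frac ep>s_0.
\end{equation}

\begin{lem}\label{iso}
In {\rm(I)--(V)}, the coordinates $x,y,u$ have no common zero on $E$. Hence $u,y$ isolate $Q$.
\end{lem}

\begin{proof}
At a common zero only $z$ and $v$ can be nonzero. The class $D_z$ is a multiple of $K_Y$. So is $D_v$ in (III), and in (V) with $a=2$, because $v$ has the weight of an odd power of $z$. In (V) with $a=4$, the only invariant monomial in $z,v$ of weight $2w(v)$ is $v^2$, so $v=0$. Each possibility contradicts (W2). The last claim follows because $D_x$ is ample on $E$.
\end{proof}

It remains to exhibit a tight pair in each case.

\subsection{Discrepancy $a/n$ to a $cA/n$ or $cD/2$ point: (I)--(III)}\label{general}
Put $r_2=nw(y)$ and $N=(p+r_2)/a\le p$. Then $E^3=nN/(pr_2)$. The monomials $xy$ and $z^N$ have the same character and weight, so $D_y\sim-NK_Y$ at $Q$ and $q(y)\ge N/p$. The cover of the chart is smooth at $Q$, with $\bar z,\bar u$ among its coordinates. Thus \eqref{F3} holds with $c=e$. Since
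$$\frac ep\cdot\frac Np\cdot\frac{p-e}p\cdot\frac{p^2}{e(p-e)}=\frac Np=w(u)w(y)E^3,$$
the pair $u,y$ is tight. By \eqref{delta},
\begin{equation}\label{diff}
s(u)-s(y)=\frac ep-\frac{nN}{pr_2}=\frac{\delta r_2-n}{ar_2}.
\end{equation}
This is positive in (II) and (III), where $r_2>2=n$.

\subsection{Discrepancy $2/2$ to a $cD/2$ point: (IV)}\label{four}
Here $p=2l$, $\delta=1$, $e=l+1$ and $E^3=2/p$. The point $Q$ is not a quotient singularity, and we use the following result of \cite[\S6]{Ha99}. Consider a terminal point
$$(X_1X_2+\theta(X_3^p,X_4)=0)\subset\bC^4/\tfrac1p(c,-c,1,0),$$
where $\theta$ has multiplicity $k$ as a series in two variables. Its extractions of discrepancy $\frac1p$ are the $k$ blowups with positive weights $\frac1p(\rho_1,\rho_2,1,p)$, where $\rho_1\equiv c\pmod p$ and $\rho_1+\rho_2=kp$. They have $F^3=kp^2/(\rho_1\rho_2)$.

Give $t,\bar z,\bar u,\bar y$ the degrees $l-1,1,l+1,p$. A monomial $x^iz^ju^k$ of $h$ becomes $t^{il+j+k-p}\bar z^j\bar u^k$, whose degree is a positive multiple of $p$. The degree equals $p$ only if $(l-1)i+j+2k=p$, and then the exponent of $t$ is $i-k$. So the terms of degree $p$ come from $xuA+C$, where $A(x,z)$ and $C(x,z)$ are homogeneous of degrees $l-1$ and $p$ for $\deg(x,z)=(l-1,1)$. By (IV), $A$ has a linear term. By Lemma \ref{iso}, $C$ contains $z^p$.

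Let $\zeta=z$ if $A$ contains $x$, and let $\zeta=x$ otherwise, in which case $l=2$. Write $C=AC_1+\gamma\zeta^p$ and $B=xu+C_1$. Replacing $xu,x,z$ by $\bar u,t,\bar z$ turns $A,B,\zeta$ into functions $X_1,X_2,X_3$ which, with $\bar y$, are coordinates at $Q$. By the Morse lemma we can change $X_1,X_2$ by terms of degree higher by at least $p$ so that the equation reads
$$X_1X_2+\bar y^2+\gamma X_3^p+O(X_3^{2p})=0.$$

If $\gamma\ne0$, then $g$ is unique and $F^3=p^2/(e(p-e))$. The computation of Subsection \ref{general} applies with $r_2=N=p$. So $u,y$ is tight and $s(u)>s(y)$.

If $\gamma=0$, then $A$ contains $z^{l-1}$ and $B$ contains $z^{l+1}$. Thus $w(A)=l-1$, $w(B)=l+1$, and each of $A,B$ isolates $Q$ together with $u$. There are two choices of $g$, one for each $\varphi\in\{A,B\}$. With $c=w(\varphi)\in\{e,p-e\}$, the corresponding choice has $q(\varphi)\ge(p+c)/p$ and $F^3=2p^2/(p^2-c^2)$. The pair $u,\varphi$ is tight, because
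$$\frac ep\cdot\frac{p+c}p\cdot\frac{p-e}p\cdot\frac{2p^2}{p^2-c^2}=\frac{2c}p=w(u)w(\varphi)E^3.$$
Here $s(u)-s(\varphi)=\frac12-\frac1c$, which is positive unless $l=2$ and $\varphi=A$. In that one case $s(A)=\frac54>s(u)$ and $m=\frac14$.

\subsection{Discrepancy $2/2$ or $4/2$ to a $cD/2$ point: (V)}
Here $p=2r$ and $E^3=4/(ar)$. The cover of the chart is smooth at $Q$ with coordinates $\bar z,\bar y,\bar v$. Put $k=2w(y)/a$, an even integer with $2\le k<r$.

Write $D_y\sim-cK_Y$ at $Q$ with $0<c<p$. Then $c$ is odd since $Q$ is isolated, and $c\equiv k\pmod r$ since $2D_y=2kD_z$. So $c=r+k$. The relation $2D_{y_1}=D_x+D_u$ gives $e\equiv\pm2k\pmod p$, hence $e(p-e)=4k(r-k)$. The pair $u,y$ is tight, because
$$\frac ep\cdot\frac{r+k}p\cdot\frac{p-e}p\cdot\frac{p^2}{r^2-k^2}=\frac{2k}r=w(u)w(y)E^3.$$
Moreover $s(u)/s_0=1+\delta r>1+r/k=s(y)/s_0$.

\subsection{Discrepancy $2/2$ to a $cE/2$ point: (VI)}
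Here $p=6$, $\delta=1$, $e=4$ and $E^3=\frac16$. The cover of the chart is smooth at $Q$ with coordinates $\bar z,\bar y,\bar v$, and $D_y=-K_Y-E\sim-5K_Y$ at $Q$. The pair $y,z$ is tight, because
$$\frac56\cdot\frac16\cdot\frac26\cdot\frac{36}5=\frac13=w(y)w(z)E^3.$$
Its slopes are $s(y)=\frac5{12}$ and $s(z)=\frac16=s_0$.

\subsection{The factorization}

\begin{proof}[Proof of Theorem \ref{game}]
In every case Proposition \ref{tworay} applies, and $m=(p-e)/p$. By \eqref{delta},
$$\frac{a'}n=\frac1p+\frac an\,m=\frac{a-\delta}n.$$
So $a''=\delta$ and $0<a'<a$.

We first treat the cases where $u$ is not the member of the pair with strictly larger slope.
\begin{itemize}
\item In (VI), $\lambda=\frac43$. The discrepancy of $g^\sharp$ is $\frac13$ and the index of $Q'$ divides $3$. This gives (2).
\item In (I) with $\delta r_2<n$, formula \eqref{diff} gives $\lambda=r_2/p'$, where $p'=(a'r_2+n)/a>r_2$. The discrepancy is $1/p'$ and the index divides $p'$. This gives (3).
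\item In (I) with $\delta r_2=n$, the slopes agree and $\lambda=1$. This gives (4).
\item In the last case of Subsection \ref{four}, $\lambda=\frac23$. The discrepancy is $\frac23$ and the index divides $3$. This gives (5).
\end{itemize}

In all other cases $s_1=s(u)=e/p>s_2$. So $\lambda=1$, the discrepancy is $\delta/n$, and $Q'$ is a point of index dividing $n$. In (IV) we are done, since $\delta/n=\frac12$.

In (I)--(III) and (V), Lemma \ref{mono} applies. For (II), note that $xz^j$ cannot have weight $r+1$, as $a\nmid r$. We have $\nu(\varphi)=w(\varphi)-\ord_F\varphi=w(\varphi)e/p-q(\varphi)$, and its class modulo $\bZ$ depends only on the character of $\varphi$. In particular $\nu(z)=\delta/n$. In (I) we find
\begin{equation}\label{nuA}
\nu(x,y,z,u)=\frac1n\Bigl(e,\ \frac{\delta r_2-n}a,\ \delta,\ 0\Bigr).
\end{equation}
In (II), (III) and (V), each anti-invariant coordinate $\xi$ has $w(\xi)\ge a/2$ and $q(\xi)\le1$. So $\nu(\xi)>\delta/2-1$, and since $\nu(\xi)\equiv\nu(z)$ modulo $\bZ$,
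\begin{equation}\label{nuD}
\nu(\xi)\ge\delta/2.
\end{equation}
Thus $\nu$ is positive on every non-invariant coordinate. By Lemma \ref{mono}, it is positive on every non-invariant semi-invariant.

Suppose that $iK_{Y^\sharp}$ is Cartier at $Q'$. For large and divisible $k$, the sheaf $\cO(-iK_{Y^\sharp}-kF_{Y^\sharp})$ is globally generated over $X$. So some $\varphi$ with the character of $z^i$ has $\nu(\varphi)=0$, and hence $n\mid i$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{factor}]
Choose $g$ so as to avoid the exceptional choice in Theorem \ref{game}(5). The first claim then follows by induction on $a$.

Flips and flops do not change the direct image of $\cO(-K)$ on $X$. Neither do maps of the first kind: an effective anticanonical divisor passes through every non-Gorenstein point, so \eqref{cong} applies with $k=1$. Hence $(*)$ is necessary.

Condition $(*)$ says that $w(\varphi)\ge a/n$ for every $\varphi$ with the character of $z$. This is clear from the weights in (II)--(VI).

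Now assume $(*)$. Sections of $-K_X$ lift to $Z$, hence to $Z^\sharp$ and $Y^\sharp$, so $f^\sharp$ satisfies $(*)$. By induction it suffices to show that $Q'$ is a point and that $g^\sharp$ satisfies $(*)$. There is nothing to prove if $g^\sharp$ contracts to a point with minimal discrepancy. We may thus assume that $\lambda=1$ and that we are in (I)--(III) or (V). By global generation as above, $(*)$ for $g^\sharp$ follows if $\nu(\varphi)\ge\delta/n$ for every $\varphi$ with the character of $z$. By Lemma \ref{mono} we may take $\varphi$ to be a monomial. Then \eqref{nuD} settles (II), (III) and (V).

In (I), formula \eqref{nuA} holds whenever $\lambda=1$. We have $e>\delta$ by \eqref{delta}, since $p\ge a$. So only $\varphi=y^j$ needs attention. For such $j$,
$$jr_2\ge a,\qquad n\nu(y^j)=\frac{j(\delta r_2-n)}a\equiv\delta\pmod n.$$
If $\delta r_2=n$, then $n\mid\delta$, so $r_2=1$ and $a>\delta=n$. Taking $j<n$ contradicts $jr_2\ge a$. Hence $Q'$ is a point and $n\nu(y)$ is a positive integer. If $j\ge a$, then $n\nu(y^j)\ge j>\delta$. If $j<a$, then $n\nu(y^j)\ge\delta-jn/a>\delta-n$, and the congruence gives $n\nu(y^j)\ge\delta$.
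\end{proof}

\section{Further remarks}

We show that the exceptions occur. By \cite[Theorem 1.2]{Kk05}, any weighted blowup of a terminal point as in (I), with $h$ containing $z^{(r_1+r_2)/a}$, is a divisorial contraction. This covers the first two examples, which are $\bQ$-factorial because $h$ is irreducible.

\begin{exmp}
Let $f$ be the blowup of
$$X=(xy+z^2+u^3=0)\subset\bC^4/\tfrac12(1,1,1,0)$$
with weights $\frac12(5,1,3,2)$. Its discrepancy is $\frac32$. Here $p=5$, $e=4$ and $\delta=2$, so $g^\sharp$ contracts $E$ to a curve. The function $y$ defines a section of $-K_X$ with $w(y)=\frac12<\frac32$, which does not lift to $Y$. Flips, flops and maps of minimal discrepancy over points of index $>1$ all preserve $H^0(-K)$. So no sequence of such maps factors $f$, contrary to \cite[Corollary 1.3]{Ch}.
\end{exmp}

\begin{exmp}
Blow up $(xy+z^3+u^2=0)\subset\bC^4/\frac13(1,2,1,0)$ with weights $\frac13(5,1,2,3)$. Then $e=4$ and $\delta=1$, so $Q'$ has index $2$ although $n=3$. In both examples, the second entry of the weight vector proposed for $g^\sharp$ in \cite[3.5]{Ch} equals $(\delta r_2-n)/(an)$, which is not positive.
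\end{exmp}

\begin{exmp}
Blow up the germ $(y^2+xzu+z^4+x^8+u^5=0)\subset\bC^4/\frac12(1,1,1,0)$ with weights $w(x,y,z,u)=(2,2,1,1)$. The singularities of $Y$ are a $cA/4$ point and a point $\frac12(1,1,1)$. In the notation of Subsection \ref{four}, $A=z$, $C=z^4$ and $\gamma=0$. This is the situation of Theorem \ref{game}(5).
\end{exmp}

Proposition \ref{crit} uses neither $a>1$ nor $n>1$, so it applies to other weighted blowups as well. However, the standing hypothesis $a>1$ cannot be dropped from Theorem \ref{nef}. Blow up the germ
$$(v^2+x^3+y^4+y^3z^3+z^{18}=0)\subset\bC^4/\tfrac12(0,1,1,1)$$
with weights $w(x,y,z,v)=\frac12(6,5,1,9)$. The discrepancy is $\frac12$, and the singularities of $Y$ are terminal quotient points of indices $5$ and $3$. Over the first we have $m=\frac35$ and $F^3=\frac{25}4$, while $E^3=\frac4{15}$. Hence $K_Z^2\cdot E_Z=\frac1{15}-\frac3{20}<0$, and $-K_Z$ is not nef.

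\end{document}
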